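\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The resolution property and finite flat covers}
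\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian algebraic space with affine diagonal has the resolution property if and only if a flat form of Zariski's Main Theorem holds over it: some affine \'etale atlas is the complement of a section in a finite flat cover. In characteristic zero, the resolution property also allows one to extend any finite flat cover of an affine open subscheme, after a nilpotent thickening. It follows that a separated Deligne--Mumford stack of finite type over a field of characteristic zero, with the resolution property, has a finite flat cover by a scheme as soon as its coarse space is a scheme. No line bundles are used. The covers come from algebra structures on Schur functors whose structure constants absorb poles of any prescribed order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noetherian algebraic space has the \emph{resolution property} if each coherent sheaf on it is a quotient of a locally free sheaf. In homological arguments this is the usual substitute for an ample line bundle. It holds for separated algebraic surfaces (see \cite{SV} and \cite{GrossSurf}), some of which have no nontrivial line bundle at all. Mathur and Schr\"oer proved that it holds on every reduced, separated and excellent scheme outside a closed subset of codimension $\geq 3$ (see \cite{MS}). Its geometric meaning is usually explained by a theorem of Totaro and Gross.

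\begin{theorem*}[{\cite[Thm. 1.1]{Totaro}, \cite[Thm. 1.1]{Gross}}]
A noetherian algebraic stack with affine diagonal has the resolution property if and only if it is the quotient stack of a quasi-affine scheme by an action of some $\GL_n$.
\end{theorem*}

Ample line bundles have a second use, which is not homological: by extracting roots and taking hypersurface sections, one produces finite flat covers. Such covers are valuable because locally free sheaves can be pushed forward along them. A Brauer class killed by a finite flat cover comes from an Azumaya algebra (\cite[Ch. II, Lem. 4]{Gabber}), and a stack with a finite flat cover by a scheme is a quotient stack (\cite[Thm. 2.8]{EHKV}). The existence theorem of Kresch and Vistoli (\cite[Thm. 1]{KV}) gives a converse to the latter statement when the coarse space is quasi-projective. Its refinements and recent applications (see \cite{DHM} and \cite{GHM}) likewise start from an ample line bundle.

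We show that the resolution property is exactly the condition under which a space has enough finite flat covers. Zariski's Main Theorem embeds an affine \'etale atlas in a finite cover, which in general is not flat. Our first result determines when it can be made flat by adding one point to each fiber.

\begin{maintheorem}\label{thmA}
Let $X$ be a noetherian Deligne--Mumford stack with affine diagonal, for instance a separated noetherian algebraic space. The following are equivalent.
\begin{enumerate}
\item $X$ has the resolution property.
\item There is a finite flat cover $Y\to X$ with a section whose complement is an affine scheme, \'etale and surjective over $X$.
\item Every affine scheme $N$ which is flat and quasi-finite over $X$ is covered by affine open subschemes, each of which is $X$-isomorphic to the complement of a section in a finite flat cover of $X$.
\end{enumerate}
If these conditions hold and $X$ lies over a field or over some $\ZZ_{(\ell)}$, then in \textup{(3)} the scheme $N$ itself is such a complement.
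\end{maintheorem}

A cover with a section cannot kill a Brauer class or a stabilizer. In characteristic zero we can prescribe the whole cover over an affine open subscheme, up to nilpotents. For schemes this gives a second characterization.

\begin{maintheorem}\label{thmB}
Let $X$ be a noetherian algebraic space over $\QQ$ with the resolution property, $U\subset X$ an affine open subscheme, and $T\to U$ a finite flat cover. Then there is a finite flat cover $Y\to X$ such that
\begin{enumerate}
\item there is a finite flat universal homeomorphism $Y_U\to T$ over $U$, and
\item each geometric fiber over $X\smallsetminus U$ consists of one point.
\end{enumerate}
Conversely, a noetherian $\QQ$-scheme has the resolution property if such a cover exists for every affine open $U$ and $T=U\sqcup U$.
\end{maintheorem}

The same construction removes quasi-projectivity from the existence theorem of Kresch and Vistoli.

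\begin{maintheorem}\label{thmC}
Let $X$ be a separated Deligne--Mumford stack of finite type over a field of characteristic zero, whose coarse moduli space is a scheme. Then $X$ has the resolution property if and only if it has a finite flat cover by a scheme with the resolution property.
\end{maintheorem}

To explain the method, suppose first that $U$ is the locus where a section $t$ of a line bundle does not vanish. An algebra structure on $\OO\oplus\sh E$ over $U$ has poles along the boundary. Since multiplication is bilinear, they disappear when $\sh E$ is replaced by $t^m\sh E$ for large $m$. If only the resolution property is available, the role of $t$ is taken by a linear form $p\colon\sh F\to\OO_X$ on a locally free sheaf which vanishes exactly outside $U$. The role of $t^{-1}$ is taken by a section $i$ of $\sh F|_U$ with $p(i)=1$. Two problems then arise.
\begin{enumerate}
\item Rescaling now amounts to using the product $(x,y)\mapsto p(x)p(y)\,i$ on $\sh F$. The pole of $i$ may be much larger than the zero of $p$, so this product need not be regular. Passing to tensor powers does not change the ratio.
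\item This product annihilates $\Ker(p)$. A unit must therefore be adjoined, and this adds a copy of $X$ to the cover.
\end{enumerate}

We solve the first problem with an associative product on $\Sym^k\sh F$ which has degree at least $k$ in $p$ but degree at most one in $i$ (Proposition \ref{prop:sym}). This suffices for Theorem \ref{thmA}. For the second problem we identify a truncated algebra of even differential forms with a sum of Schur functors of $\sh F$ in two different ways (Theorem \ref{thm:forms}). The first identification contains the unit as a summand. The second one behaves like a high power of $t$.

\begin{remark}
There are two things we do not achieve. Totaro asked whether every separated scheme or algebraic space has the resolution property (\cite[Ques. 1]{Totaro}); our theorems turn this into a question about finite flat covers, but do not decide it. Moreover, we cannot remove the assumption in Theorem \ref{thmC} that the coarse space is a scheme, see Question \ref{question}.
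\end{remark}

\noindent\textbf{Structure of the paper}: Section \ref{sec:poles} contains two lemmas on sections with poles. In Section \ref{sec:sym} we write down the product on symmetric powers, and in Section \ref{sec:zmt} we deduce Theorem \ref{thmA}. Section \ref{sec:forms} is pure representation theory and constructs the algebra of differential forms. We use it to prove Theorem \ref{thmB} in Section \ref{sec:extend} and Theorem \ref{thmC} in Section \ref{sec:stacks}.

\medskip
\noindent\textbf{Notation and conventions}: All stacks are noetherian and Deligne--Mumford unless stated otherwise, and sheaves are taken on the small \'etale site. Locally free sheaves have finite rank, and quasi-finite morphisms are of finite type. A \emph{finite flat cover} is a representable morphism which is finite, flat and surjective. For submodules $\sh M,\sh M'$ of a sheaf of algebras, $\sh M\sh M'$ is the submodule spanned by the products.

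We will use the following fact. If $\sh I$ is a coherent ideal and $\sh H$ is quasi-coherent, then every section of $\sh H$ on the complement of $V(\sh I)$ extends to a map $\sh I^m\to\sh H$ for some $m$, uniquely after increasing $m$. For schemes this is \cite[Prop. 6.9.17]{EGA}, and for stacks it follows by descent.

\section{Sections with poles}\label{sec:poles}

Both of our constructions begin with an algebra over an open subset and then show that its structure constants extend. Here we prepare for this in a way that allows embedded components.

\begin{lemma}\label{lem:absorb}
Let $j\colon N\to\bar N$ be an open immersion of stacks and put $\sh B=j_*\OO_N$. There is a coherent ideal $\fa\subset\OO_{\bar N}$ with zero set $\bar N\smallsetminus N$ which maps injectively to $\sh B$. For every coherent submodule $\sh M\subset\sh B$ one has $\fa^k\sh M\subset\fa$ for all large $k$.
\end{lemma}

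\begin{proof}
Let $\sh I$ be the ideal of the reduced complement. The kernel of $\OO_{\bar N}\to\sh B$ is killed by a power of $\sh I$. By the Artin--Rees lemma it meets some power $\fa$ of $\sh I$ trivially. The coherent sheaf $(\sh M+\fa)/\fa$ vanishes on $N$, so it is killed by a power of $\fa$.
\end{proof}

The next lemma is a global form of the standard step in Lazard's theorem on flat modules. Compare Sch\"appi's characterization of stacks with the resolution property in \cite{Schappi}.

\begin{lemma}\label{lem:lazard}
Let $X$ be a stack with affine diagonal and the resolution property. Let $\pi\colon N\to X$ be a flat morphism from an affine scheme and put $\sh B=\pi_*\OO_N$. Then every map from a coherent sheaf $\sh H$ to $\sh B$ factors through a locally free sheaf.
\end{lemma}

\begin{proof}
The morphism $\pi$ is affine, so $\sh B$ is flat. Hence the given map is a global section of $\sh H^\vee\otimes\sh B$, that is, a section of $\pi^*\sh H^\vee$. Choose a locally free sheaf $\sh G$ and a surjection $\sh G^\vee\to\sh H^\vee$. Since $N$ is affine, our section lifts to $\pi^*\sh G^\vee$. The lift is a map $\sh G\to\sh B$, and its composition with $\sh H\to\sh H^{\vee\vee}\to\sh G$ is the given one.
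\end{proof}

\section{Symmetric powers}\label{sec:sym}

In this section $B$ is a commutative ring and $F$ is a finitely generated projective $B$-module. We fix $p\in F^\vee$ and $i\in F$ with $p(i)=1$, and an integer $k\geq1$. Put
\[
c=c_k=\prod_{s=0}^k\binom ks .
\]
Suppose for the moment that $c$ is invertible in $B$. The rule $f\mapsto f+p(f)\tau$ defines an algebra map $\Sym F\to(\Sym F)[\tau]$. Write the image of $x\in\Sym^kF$ as
\[
\sum_{s=0}^k\binom ks (D_sx)\,\tau^s,\qquad D_sx\in\Sym^{k-s}F.
\]
The operator $D_s$ is homogeneous of degree $s$ in $p$ and does not involve $i$. The last one is $\varepsilon=D_k=\Sym^k(p)$. Define two products on $\Sym^kF$ by
\begin{align*}
x*y&=\sum_{s+t=k}D_sx\cdot D_ty\;-\;i\cdot\!\!\sum_{s+t=k+1}\!\!D_sx\cdot D_ty,\\
x\circ y&=\varepsilon(x)y+\varepsilon(y)x-x*y,
\end{align*}
where $0\leq s,t\leq k$ and the dots denote multiplication in $\Sym F$.

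\begin{proposition}\label{prop:sym}
The product $\circ$ is commutative and associative, and $\varepsilon(x\circ y)=\varepsilon(x)\varepsilon(y)$. A $\circ$-product of $k+1$ elements vanishes if one of them lies in $\Ker(\varepsilon)$.
\end{proposition}

\begin{proof}
Let $F'=\Ker(p)$, so that $F=Bi\oplus F'$. For $u\in\Sym^aF'$ put $[u]=\binom ka i^{k-a}u$ if $a\leq k$, and $[u]=0$ otherwise. This identifies the module $\Sym^kF$ with the truncated algebra $\Sym F'/\Sym^{>k}F'$. The identity $\binom ka\binom{k-a}s=\binom ks\binom{k-s}a$ gives
\[
D_s[u]=\binom{k-s}{a}\,i^{k-a-s}u .
\]
Let $v\in\Sym^bF'$. Since $\sum_{s'+t'=m}\binom{s'}a\binom{t'}b=\binom{m+1}{a+b+1}$, we find
\[
[u]*[v]=\left(\binom{k+1}{a+b+1}-\binom{k}{a+b+1}\right)i^{k-a-b}uv=[uv].
\]
Here every term with a negative power of $i$ has coefficient zero. Thus $*$ is the multiplication of the truncated algebra. Its unit is $[1]=i^k$, its augmentation is $\varepsilon$, and the $(k+1)$-st $*$-power of $\Ker(\varepsilon)$ is zero.

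Write $x=\varepsilon(x)[1]+x'$, and likewise for $y$. Then
\[
x\circ y=\varepsilon(x)\varepsilon(y)[1]-x'*y'.
\]
So $(\Sym^kF,\circ)$ is the direct product of $B$ with the algebra $\Ker(\varepsilon)$, the latter carrying the negative of the product $*$. All assertions follow.
\end{proof}

\begin{corollary}\label{cor:sym}
The product $\mu(x,y)=c^3(x\circ y)$ is defined, commutative and associative for every ring $B$. In a basis of $F$, each of its structure constants is $c$ times an integral polynomial in the coordinates of $p$ and $i$, all of whose monomials have degree $\geq k$ in $p$ and degree $\leq1$ in $i$.
\end{corollary}

\begin{proof}
The operators $cD_s$ and $\varepsilon$ have integral coefficients, which gives the description of the structure constants. The identities can be checked in the universal case $B=\ZZ[p_a,i_a]/(\sum p_ai_a-1)$. This ring has no $\ZZ$-torsion, so we may invert $c$ and apply Proposition \ref{prop:sym}.
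\end{proof}

\begin{remark}
When $F$ has rank two, these formulas are modelled on the ring of a binary form with two roots, of multiplicities $k+1$ and $1$. The ring of a binary form stays flat when the form degenerates to zero (see \cite{Wood}), and this is the phenomenon we exploit. The formulas are bilinear over $\Sym F'$, which is why they remain valid in every rank.
\end{remark}

\section{Flat compactifications}\label{sec:zmt}

We now prove Theorem \ref{thmA}. Giving a finite flat cover $Y\to X$ with a section is the same as giving a locally free sheaf $\sh V$ with a commutative and associative product, not necessarily unital. Indeed, $Y=\Spec(\OO_X\oplus\sh V)$ and $\sh V$ is the ideal of the section. We write $Y^\circ$ for the complement of the section.

\begin{theorem}\label{thm:zmt}
Let $X$ be a stack with affine diagonal and the resolution property, and let $\pi\colon N\to X$ be a flat and quasi-finite morphism from an affine scheme. For every sufficiently large $k$ there is a finite flat cover $Y\to X$ with a section such that $Y^\circ\cong N[1/c_k]$ over $X$.
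\end{theorem}

\begin{proof}
By Zariski's Main Theorem (\cite[Thm. 16.5]{LMB}), $N$ is open in some $\bar N=\Spec\sh C$ which is finite over $X$. Put $\sh B=\pi_*\OO_N$ and let $\fa\subset\sh C$ be the ideal provided by Lemma \ref{lem:absorb}. We regard $\fa$ also as a coherent $\OO_X$-submodule of $\sh B$. By Lemma \ref{lem:lazard} the inclusion factors as
\[
\fa\xrightarrow{\ \sigma\ }\sh G\xrightarrow{\ \alpha\ }\sh B
\]
with $\sh G$ locally free. Choose a surjection $p\colon\sh F\to\fa$ from a locally free sheaf. The induced map $\pi^*\sh F\to\OO_N$ is surjective and $N$ is affine, so there is a global section $i$ of $\sh F\otimes\sh B$ with $p(i)=1$. Let $\sh M\subset\sh B$ be the coherent submodule generated by $1$, by $\alpha(\sh G)$, and by the image of $i\colon\sh F^\vee\to\sh B$. For every large $k$ we have
\begin{equation}\label{eq:absorb}
\fa^k\sh M^3\subset\fa .
\end{equation}
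Fix such a $k$ and write $c=c_k$.

\medskip
\emph{Construction of $Y$.} Put $\sh S=\Sym^k\sh F$ and $\sh V=\sh S\otimes\sh G$, and consider
\[
\sh S\otimes\fa\xrightarrow{\ \lambda=\id\otimes\sigma\ }\sh V\xrightarrow{\ \rho=\id\otimes\alpha\ }\sh S\otimes\sh B .
\]
The composition is the inclusion. Corollary \ref{cor:sym} gives a commutative and associative product $\mu$ on $\sh S\otimes\sh B$. In a local basis of $\sh F$ on $X$, its structure constants lie in $c\,\fa^k\sh M$. As $\rho(\sh V)\subset\sh S\otimes\sh M$, it follows from \eqref{eq:absorb} that $\mu(\rho x,\rho y)$ lies in $c(\sh S\otimes\fa)$ for all local sections $x,y$ of $\sh V$. We may therefore define
\[
xy=\lambda\bigl(\mu(\rho x,\rho y)\bigr).
\]
This product is commutative and satisfies $\rho(xy)=\mu(\rho x,\rho y)$. Hence $(xy)z$ is the image under $\lambda$ of the triple $\mu$-product of $\rho x,\rho y,\rho z$, and associativity follows. Note that $\Ker(\rho)\cdot\sh V=0$. Let $\sh A=\OO_X\oplus\sh V$ and $Y=\Spec\sh A$.

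\medskip
\emph{Identification of $Y^\circ$.} Since $\sh V^2\subset c\sh V$, the open substack $Y^\circ$ lies over the locus where $c$ is invertible. We restrict to this locus. Then
\[
\chi=c^3\varepsilon\rho\colon\sh V\longrightarrow\sh B
\]
is multiplicative. We have $\varepsilon(\sh S)=\fa^k$ and $\sh S\otimes\fa\subset\rho(\sh V)\subset\sh S\otimes\sh M$, so
\begin{equation}\label{eq:sandwich}
\fa^{k+1}\subset\chi(\sh V)\subset\fa^k\sh M\subset\fa .
\end{equation}
Thus $\chi$ defines a map of algebras $h\colon\sh A\to\sh C$. By \eqref{eq:sandwich}, the preimage of $Y^\circ$ under the resulting morphism $\bar N\to Y$ is $N$. It remains to see that the kernel and cokernel of $h$ are killed by a power of $\sh V$.

For the cokernel, \eqref{eq:sandwich} gives $h(\sh V^{k+1})\sh C\subset\fa^{k+1}\subset h(\sh A)$. If $h(z)=0$, then $\rho(\sh Vz)\subset\Ker(\varepsilon)$. Proposition \ref{prop:sym} shows that $\rho(\sh V^{k+1}z)=0$, and hence $\sh V^{k+2}z=0$. So $N\to Y^\circ$ is an isomorphism.
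\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1)$\Rightarrow$(3). If $\ell$ is prime and $k=\ell^e-1$, then $\binom ks\equiv(-1)^s$ modulo $\ell$, so $c_k$ is prime to $\ell$. Hence the affine open subschemes $N[1/c_k]$ of Theorem \ref{thm:zmt} cover $N$. If $X$ lies over a field or over $\ZZ_{(\ell)}$, one of them is all of $N$.

(3)$\Rightarrow$(2). Apply (3) to an affine \'etale atlas. We obtain finitely many algebras $\OO_X\oplus\sh V_a$ whose open parts $N_a$ are affine, \'etale and jointly surjective. Give $\bigoplus\sh V_a$ the componentwise product. The associated cover has $Y^\circ=\bigsqcup N_a$.

(2)$\Rightarrow$(1). Write $Y=\Spec\sh A$ with $\sh A=\OO_X\oplus\sh V$, and let $\sh H$ be coherent on $X$. Its pullback to the affine scheme $Y^\circ$ is generated by sections $s_1,\dots,s_r$. For large $m$ these extend to $\sh A$-linear maps $\sh V^m\to\sh A\otimes\sh H$. Using the trace of $\sh A$ we obtain maps
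\[
\psi_a\colon\sh V^{\otimes m}\longrightarrow\sh V^m\longrightarrow\sh A\otimes\sh H\longrightarrow\sh H,\qquad 1\leq a\leq r .
\]
We claim that they are jointly surjective. Let $R$ be a strictly local ring of $X$. Since $Y^\circ\to X$ is \'etale and surjective, it has a section over $R$. This section is open and closed in $Y_R$, so it corresponds to a factor $Re$ of $\sh A_R$, where $e\in\sh V_R$ is idempotent. The element $\psi_a(e^{\otimes m})$ is the restriction of $s_a$ to this section, and these restrictions generate $\sh H_R$.
\end{proof}

The covers we have constructed are far from reduced. This cannot be avoided.

\begin{example}
Let $X$ be a proper normal complex surface with $\operatorname{Pic}(X)=0$, as constructed in \cite{Schroer}. It has the resolution property by \cite{SV}. The discriminant of a finite flat cover of $X$ is a section of a line bundle, hence a constant. So the cover is either \'etale or has no reduced fiber at all. In particular, the thickening in Theorem \ref{thmB} is necessary already for $T=U\sqcup U$.
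\end{example}

\section{Differential forms}\label{sec:forms}

In this section we construct the algebra needed for Theorem \ref{thmB}. Fix integers $n,k\geq1$, a $\QQ$-vector space $F'$ of dimension $n$, and put $F=\QQ i_0\oplus F'$. Let $p_0\in F^\vee$ be the linear form with kernel $F'$ and $p_0(i_0)=1$. For $0\leq j\leq n$ let $L^j$ be the irreducible representation of $\GL(F)$ whose highest weight is the hook $(k,1^j)$, and put
\[
V=\bigoplus_{j\text{ even}}L^j,\qquad W=\bigoplus_{j\text{ odd}}L^j,\qquad A=\QQ\oplus W .
\]

\begin{theorem}\label{thm:forms}
There are four bilinear maps
\[
W\times W\to W,\qquad W\times V\to V,\qquad V\times V\to V,\qquad V\times V\to A
\]
and a linear map $\varphi\colon V\to A$, which depend polynomially and $\GL(F)$-equivariantly on $(p,i)\in F^\vee\times F$ and have the following properties.
\begin{enumerate}
\item Every monomial in a structure constant of the four bilinear maps has degree $\geq k$ in $p$ and degree $2n$ in $i$.
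\item At $(p_0,i_0)$, the first map makes $A$ a commutative local $\QQ$-algebra with maximal ideal $W$. The map $\varphi$ is bijective there, and identifies the other three maps with the multiplication of $A$.
\end{enumerate}
\end{theorem}

We need some preparation. The stabilizer $K\subset\GL(F)$ of $p_0$ is the semidirect product of $\GL(F')$ with the group of the elements $g_u$, $u\in F'$, which fix $F'$ and send $i_0$ to $i_0+u$. In any representation of $K$ we write $g_u=\exp(X_u)$. The operators $X_u$ commute and depend linearly on $u$.

Let $\Omega=\Sym F'\otimes\bigwedge F'$ be the algebra of polynomial differential forms, generated by the symbols $u$ and $du$ for $u\in F'$. Write $\Omega^j$ for the $j$-forms. We grade $\Omega$ by giving both $u$ and $du$ \emph{weight} one, and let $e$ be the operator which multiplies a homogeneous form by its weight. Let $\iota$ be contraction with the Euler vector field, so $\iota(u)=0$ and $\iota(du)=u$. The odd derivation
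\[
q=d+\iota\qquad\text{satisfies}\qquad q^2=e .
\]

Let $J\subset\Omega$ be the sum of the $\GL(F')$-isotypic components whose highest weight $\nu$ has $\nu_1>k$. It contains all forms of weight $>nk$. By Pieri's rule, every equivariant map $F'^{\otimes s}\otimes\Omega\to\Omega$ sends $F'^{\otimes s}\otimes J$ into $J$. In particular $J$ is an ideal, and it is stable under $d$, $q$, and all the operators introduced below. We denote images in the finite-dimensional algebra $\Omega/J$ by a bar.

\begin{lemma}\label{lem:hook}
Suppose that $\Omega^j$ is equipped with commuting operators $X_u$ which depend linearly and $\GL(F')$-equivariantly on $u\in F'$, and which generate $\Omega^j$ from the constant forms $\bigwedge^jF'$. Then $\bar\Omega^j\cong L^j$ as representations of $K$.
\end{lemma}

\begin{proof}
Let $P=\Sym F'\otimes\bigwedge^jF'$, with $X_u$ acting as multiplication by $u$. By hypothesis the natural map $P\to\Omega^j$ is surjective. Comparing dimensions in each weight, we see that it is bijective.

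Order a basis of $F$ so that $i_0$ comes first. The highest weight vector of $L^j$ generates a copy of $\bigwedge^jF'$ under $\GL(F')$. By the Poincar\'e--Birkhoff--Witt theorem this copy generates $L^j$ under the $X_u$, so we also have a surjection $P\to L^j$. Write $(1^j)=(\kappa_1,\dots,\kappa_n)$. By Pieri's rule, $P$ is the multiplicity-free sum of the irreducible representations of $\GL(F')$ with highest weights
\[
\nu_1\geq\kappa_1\geq\nu_2\geq\dots\geq\nu_n\geq\kappa_n .
\]
By the branching rule (\cite[Thm. 8.1.1]{GW}), $L^j$ is the sum of those with $\nu_1\leq k$. So the kernel of $P\to L^j$ corresponds to $J\cap\Omega^j$.
\end{proof}

We now define two actions of $K$ on the even forms. For $u\in F'$, let $T_u$ be the continuous automorphism of the completion of $\Omega$ which commutes with $d$ and sends $y\in F'$ to $y/(1+u)$. Put $\theta_u=du/(1+u)$. Then
\[
T_uT_w=T_{u+w},\qquad (1+u)\,T_u(1+w)=1+u+w,\qquad \theta_u+T_u\theta_w=\theta_{u+w}.
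\]
If $\theta$ is a closed $1$-form, then $a\mapsto a-\theta\,da$ is an automorphism of the algebra of even forms. The composition of the automorphisms attached to $\theta$ and $\theta'$ is the one attached to $\theta+\theta'$. It follows that each of the formulas
\begin{align}
g_u(a)&=T_ua-\theta_u\,d(T_ua)&&\text{for }a\in\bar\Omega^{\mathrm{ev}},\label{eq:actA}\\
g_u(v)&=(1+u)^{j-n}\,T_uv&&\text{for }v\in\bar\Omega^{2j}\label{eq:actV}
\end{align}
extends the action of $\GL(F')$ on $\bar\Omega^{\mathrm{ev}}$ to an action of $K$. Call the first representation $A'$ and the second $V'$. Note that $K$ acts on $A'$ by algebra automorphisms, and that $A'=\QQ\oplus W'$, where $W'$ is the ideal of forms of positive weight.

\begin{lemma}\label{lem:identify}
As representations of $K$, we have $W'\cong W$ and $V'\cong V$.
\end{lemma}

\begin{proof}
The infinitesimal generator of $T_u$ is the Lie derivative along $-u$ times the Euler vector field, which is $-(ue+du\,\iota)$. For the action \eqref{eq:actA} we therefore have
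\[
X_ua=-(u\,q^2a+du\,qa)=-q(u\,qa).
\]
The operator $q$ maps the even forms of positive weight bijectively onto the odd forms. It carries $X_u$ to the operator $\omega\mapsto-e(u\omega)$, which is multiplication by $u$ up to a nonzero scalar in each weight. So Lemma \ref{lem:hook} applies to $\Omega^j$ for each odd $j$, and gives $W'\cong W$.

For \eqref{eq:actV}, we have $X_u=-(u(e+m)+du\,\iota)$ on $\Omega^{2j}$, where $m=n-j\geq1$ because $2j\leq n$. Let $u_1,\dots,u_n$ be a basis of $F'$, and let $\partial_a$ differentiate the coefficients of a form with respect to $u_a$. On $2j$-forms whose coefficients are homogeneous of degree $s\geq1$, one has $\sum_a u_a\partial_a=s$ and $\sum_a du_a\,\iota\,\partial_a=d\iota-2j$. Therefore
\[
-\sum_aX_{u_a}\partial_a=s(s+2j-1+m)-2j+d\iota .
\]
The scalar on the right is positive. The only possible eigenvalues of $d\iota$ are $0$ and $s+2j$, since $(d\iota)^2=e\,d\iota$. So this operator is invertible, and by induction on $s$ the $X_u$ generate $\Omega^{2j}$ from the constant forms. Lemma \ref{lem:hook} gives $V'\cong V$.
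\end{proof}

The last lemma converts information about $K$ into polynomials in $(p,i)$.

\begin{lemma}\label{lem:spread}
Let $H$ be a finite-dimensional representation of $\GL(F)$ and let $h\in H$ be fixed by $\GL(F')$. Suppose that $u\mapsto g_uh$ is a polynomial of degree $\leq m$. Then there is an equivariant polynomial map $F^\vee\times F\to H$ with value $h$ at $(p_0,i_0)$ which is homogeneous of degree $m$ in $i$. Its component in the summand of $H$ where scalars act with weight $w$ is homogeneous of degree $m-w$ in $p$.
\end{lemma}

\begin{proof}
The map $i_0+u\mapsto g_uh$ on the hyperplane $\{p_0=1\}$ is $K$-equivariant. Its homogenization is a $K$-fixed vector in $\Sym^m(F^\vee)\otimes H$. The orbit map of this vector is an equivariant morphism on $\GL(F)/K=F^\vee\smallsetminus\{0\}$. It extends to $F^\vee$ because $\dim F\geq2$. The last assertion is equivariance under scalars.
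\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Identify $W=W'$ and $V=V'$ by Lemma \ref{lem:identify}. At $(p_0,i_0)$, let the four bilinear maps be multiplication of forms and let $\varphi$ be the identity of $\bar\Omega^{\mathrm{ev}}$. Then (2) holds. All five maps are $\GL(F')$-invariant. We compute their transforms under $g_u$, writing $\gamma=1+u$.

The map $W\times W\to W$ is fixed by $g_u$. For the others, let $a\in W$, $v\in\bar\Omega^{2j}\subset V$ and $z\in\bar\Omega^{2l}\subset V$, and denote their images under $g_u$ by $a'$, $v'$ and $z'$. Thus
\[
T_ua=a'+\theta_u\,da',\qquad T_uv=\gamma^{n-j}v',\qquad T_uz=\gamma^{n-l}z' .
\]
If $a'_{2r}$ denotes the $2r$-form component of $a'$, then \eqref{eq:actA} and \eqref{eq:actV} give
\begin{align*}
g_u(av)&=a'_0v'+\sum_{r\geq1}\bigl(\gamma^r a'_{2r}+\gamma^{r-1}du\,da'_{2r-2}\bigr)v'&&\text{in }V,\\
g_u(vz)&=\gamma^n v'z'&&\text{in }V,\\
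g_u(\varphi v)&=\gamma^{n-j}v'-\gamma^{n-j-1}du\,dv'&&\text{in }A.
\end{align*}
Here $2r\leq n$ and $n-j\geq1$. So the transforms of $W\times V\to V$, of $V\times V\to V$ and of $\varphi$ are polynomials in $u$ of degree $\leq n$. The map $V\times V\to A$ is the composition of the last two, so its transform has degree $\leq2n$.

Now apply Lemma \ref{lem:spread} with $m=2n$ to each of the five maps. Scalars act on $L^j$ with weight $k+j$. Hence they act on each of the four spaces of bilinear maps with weights $w\leq(k+n)-2k$. This gives $m-w\geq k+n$, which proves (1).
\end{proof}

\begin{remark}
The ingredients of this construction have appeared elsewhere. The representations $L^j$ are the terms in the resolution of the $k$-th power of a complete intersection ideal by Buchsbaum and Eisenbud \cite{BE}. Truncation by the length of the first row is the mechanism behind the pure resolutions of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}. The twisted action \eqref{eq:actA} is modelled on the structure sheaf of Manin's $\Pi$-projective superspace \cite{Manin}.
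\end{remark}

\section{Extending covers}\label{sec:extend}

We first prove an extension result for stacks, and then specialize to Theorem \ref{thmB}.

\begin{proposition}\label{prop:extend}
Let $X$ be a stack over $\QQ$ with the resolution property, and $U\subset X$ an open substack on which taking global sections of quasi-coherent sheaves is exact. Let $T=\Spec\sh T$ be a finite flat cover of $U$ such that $\sh T/\OO_U$ is the restriction of a locally free sheaf $\sh E$ on $X$. Then there is a finite flat cover $Y\to X$ such that
\begin{enumerate}
\item $Y_U\cong T\times_UU'$ for a finite flat universal homeomorphism $U'\to U$, and
\item each geometric fiber over $X\smallsetminus U$ consists of one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sh B$ be the direct image of $\OO_U$ and let $\fa\subset\OO_X$ be the ideal provided by Lemma \ref{lem:absorb}. Choose a surjection $p\colon\sh F\to\fa$, where $\sh F$ is locally free of constant rank $n+1\geq2$. By the assumption on $U$ there are a section $i$ of $\sh F|_U$ with $p(i)=1$ and a splitting $\sh T=\OO_U\oplus\sh E|_U$. The section $i$ and the multiplication of $\sh T$ give maps
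\[
\sh F^\vee\longrightarrow\sh B\qquad\text{and}\qquad\sh E\otimes\sh E\otimes(\OO_X\oplus\sh E)^\vee\longrightarrow\sh B .
\]
Let $\sh M\subset\sh B$ be the coherent submodule generated by $1$ and their images. Choose $k\geq1$ with
\begin{equation}\label{eq:absorb2}
\fa^k\sh M^{2n+1}\subset\fa .
\end{equation}

Let $\sh V$ and $\sh W$ be the locally free sheaves on $X$ associated with $\sh F$ and the representations $V$ and $W$ of Section \ref{sec:forms}. By equivariance, the five maps of Theorem \ref{thm:forms} can be evaluated at $(p,i)$ over $U$. The triple $(\sh F|_U,p,i)$ is locally isomorphic to $(F\otimes\OO_U,p_0,i_0)$. So we obtain a commutative algebra $\sh A_0=\OO_U\oplus\sh W|_U$ in which $\sh W|_U$ is a nilpotent ideal, and an isomorphism $\varphi\colon\sh V|_U\to\sh A_0$. Let $U'=\Spec\sh A_0$.

Now consider the locally free sheaf
\[
\sh A=\OO_X\oplus\sh N,\qquad\text{where}\qquad\sh N=\sh W\oplus(\sh V\otimes\sh E).
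\]
Over $U$, the map $\varphi$ identifies $\sh A$ with the algebra $\sh A_0\otimes\sh T$. Denote by $(xy)_0\in\OO_U$ and $(xy)_1\in\sh E|_U$ the components of the product of two sections of $\sh E|_U$. For sections $w,w'$ of $\sh W$ and $v,v'$ of $\sh V$, the products in $\sh A|_U$ are $ww'$ and
\[
w\,(v\otimes x)=wv\otimes x,\qquad (v\otimes x)(v'\otimes y)=(xy)_0\,\varphi(vv')+vv'\otimes(xy)_1 .
\]
The expressions $ww'$, $wv$, $vv'$ and $\varphi(vv')$ are the four bilinear maps of Theorem \ref{thm:forms}. In local bases of $\sh F$ and $\sh E$ on $X$, the structure constants of these products therefore lie in $\fa^k\sh M^{2n+1}$, hence in $\fa$ by \eqref{eq:absorb2}. So the multiplication extends to a map
\[
\sh N\otimes\sh N\longrightarrow\fa\sh A
\]
on $X$. We extend it to $\sh A$ by declaring $1\in\OO_X$ to be the unit. Commutators and associators of sections of $\sh N$ lie in $\fa\sh A=\fa\otimes\sh A$ and vanish over $U$. They are zero because $\fa\to\sh B$ is injective.

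Thus $Y=\Spec\sh A$ is a finite flat cover satisfying (1). At a point outside $U$ the fiber of $\sh N$ is an ideal of square zero, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $U=\Spec R$ and $T=\Spec S$. Since $S$ is a faithful finitely generated projective $R$-module, there is another such module $Q$ with $S\otimes Q$ free (\cite[Ch. IX, Prop. 4.6]{Bass}). Replacing $Q$ by a direct sum of copies of itself, we may assume $Q=R\oplus P$. Make $Q$ an algebra by setting $P^2=0$, and put
\[
S_1=S\otimes Q,\qquad S_2=S_1[\delta]/(\delta^2).
\]
The module $S_1\cong(S_1/R)\oplus R$ is free of positive rank, so $S_2/R\cong(S_1/R)\oplus S_1$ is free. Moreover $\Spec S_2\to T$ is a finite flat universal homeomorphism. Applying Proposition \ref{prop:extend} to $\Spec S_2$ gives the required cover.

For the converse, let $Y=\Spec\sh A$ be a cover satisfying (1) and (2) for $T=U\sqcup U$. The kernel $\sh K$ of the trace $\sh A\to\OO_X$ is locally free. At a geometric point, the trace form on $\sh K$ has rank one less than the number of points in the fiber. So the image $\sh I$ of the trace form $\sh K\otimes\sh K\to\OO_X$ is an ideal with zero set $X\smallsetminus U$. If $\sh H$ is coherent, generators of $\sh H|_U$ extend to maps $\sh I^m\to\sh H$. This gives a map from a finite sum of copies of $\sh K^{\otimes2m}$ to $\sh H$ which is surjective over $U$. Summing over a finite affine open cover of $X$ finishes the proof.
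\end{proof}

On an arbitrary scheme, flat covers can be refined by finite flat covers only after shrinking the base. With the resolution property no shrinking is needed.

\begin{corollary}
Let $X$ be a noetherian $\QQ$-scheme with the resolution property, and let $Z\to X$ be a faithfully flat morphism of schemes of finite type. There is a finite flat cover $Y\to X$ such that $Z_Y\to Y$ has sections Zariski-locally on $Y$.
\end{corollary}

\begin{proof}
By \cite[Tag 05WN]{Stacks}, $X$ is covered by finitely many affine open subschemes $U_a$, each with a finite flat cover $T_a$ over which $Z$ has sections Zariski-locally. Apply Theorem \ref{thmB} to each $T_a\to U_a$ and take the fiber product of the resulting covers over $X$.
\end{proof}

\section{Covers of stacks}\label{sec:stacks}

To apply Proposition \ref{prop:extend} to a stack, we need local covers by schemes for which $\sh T/\OO_U$ extends. Here the stabilizers act nontrivially on this sheaf, so it cannot be made free. The following lemma provides a replacement.

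\begin{lemma}\label{lem:regular}
Let $X$ be a separated stack of finite type over a field of characteristic zero, with the resolution property. There is a locally free sheaf $\sh E$ on $X$ such that the fiber of $\OO_X\oplus\sh E$ at every geometric point is a multiple of the regular representation of the stabilizer.
\end{lemma}

\begin{proof}
By the theorem of Totaro and Gross, there is a locally free sheaf $\sh G$ of some rank $n$ on which all stabilizers act faithfully. Let $r\geq1$ be divisible by the orders of all stabilizers. Let $\sh R$ be the Schur functor of $\sh G\oplus\OO_X$ for the partition $(r-1)\cdot(n,n-1,\dots,0)$. By Weyl's formula, its character is
\[
\prod_{a<b}\frac{x_a^r-x_b^r}{x_a-x_b}.
\]
The eigenvalues of a nontrivial automorphism on $\sh G\oplus\OO_X$ are $r$-th roots of unity and are not all equal. So this character vanishes there, and the fibers of $\sh R$ are multiples of the regular representation. The same is true of $\sh R\otimes\sh R^\vee$, and we take for $\sh E$ its trace-zero part.
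\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $f\colon Y\to X$ is a finite flat cover and $Y$ has the resolution property. If $\sh H$ is coherent on $X$ and $\sh G\to f^*\sh H$ is a surjection from a locally free sheaf, then $f_*\sh G$ is locally free and maps onto $\sh H$ by the trace. So $X$ has the resolution property.

Conversely, assume that $X$ has the resolution property, so that it is a quotient stack. Let $x$ be a closed point, and let $U\subset X$ be the preimage of an affine open neighborhood of $x$ in the coarse space. In characteristic zero, taking global sections on $U$ is exact (\cite[Lem. 2.3.4]{AV}). By \cite[Thm. 1]{KV}, a separated Deligne--Mumford quotient stack of finite type over a field with quasi-projective coarse space has a finite flat cover by a scheme. Let $T=\Spec\sh T$ be such a cover of $U$.

The geometric stabilizer of $x$ acts freely on the fiber of $T$, so the fiber of $\sh T$ is a multiple of the regular representation. Take $\sh E$ as in Lemma \ref{lem:regular}. Replace $T$ by a disjoint union of copies of itself, and $\sh E$ by its sum with several copies of $\OO_X\oplus\sh E$, so that $\sh T$ and $\OO_X\oplus\sh E$ have the same rank at $x$. Then the geometric fibers of $\sh T/\OO_U$ and $\sh E$ at $x$ are isomorphic representations.

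The maps between these two sheaves on the residual gerbe of $x$ form a vector space over an infinite field, and after a field extension this space contains an isomorphism. Hence it already contains one. By exactness the isomorphism lifts to a map $\sh T/\OO_U\to\sh E|_U$. After shrinking the affine neighborhood of $x$, this map is an isomorphism. Proposition \ref{prop:extend} now gives a finite flat cover of $X$ whose restriction to $U$ is finite over $T$, and is therefore a scheme.

Finitely many such open substacks $U$ cover $X$. Let $Y$ be the fiber product over $X$ of the corresponding covers. Each $Y_U$ is finite over a scheme, so $Y$ is a scheme. It has the resolution property because it is affine over $X$.
\end{proof}

As an application we obtain a converse to Gabber's lemma.

\begin{corollary}
Let $X$ be a separated scheme of finite type over a field of characteristic zero, with the resolution property. A torsion class in $H^2(X,\mathbb G_m)$ is represented by an Azumaya algebra if and only if it vanishes on a finite flat cover of $X$.
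\end{corollary}

\begin{proof}
One implication is \cite[Ch. II, Lem. 4]{Gabber}. For the other we may assume that $X$ is connected. An Azumaya algebra of degree $d$ gives a $\mathrm{PGL}_d$-torsor $P\to X$, and its class vanishes on the $\mu_d$-gerbe $\sh X=[P/\mathrm{SL}_d]$. This gerbe is affine over the algebraic stack $X\times B\mathrm{SL}_d$, so it has the resolution property. Its coarse space is $X$. By Theorem \ref{thmC} it has a finite flat cover by a scheme $Y$. The composition $Y\to X$ is flat, surjective, proper and quasi-finite, hence a finite flat cover.
\end{proof}

\begin{remark}
When the coarse space is not a scheme, Theorem \ref{thmA} still gives an approximation to Theorem \ref{thmC}. Let $Y\to X$ be as in Theorem \ref{thmA}(2), of degree at most $d$, and let $Y^m$ be its $m$-fold fiber product over $X$. Every point of $Y^m$ outside the section has an open neighborhood which is finite over the affine scheme $Y^\circ$. So $Y^m$ is a scheme away from one section, and this section carries at most the fraction $(1-1/d)^m$ of the length of each fiber. We have not been able to remove it while keeping the cover flat.
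\end{remark}

\begin{question}\label{question}
Let $X$ be a separated algebraic space of finite type over a field of characteristic zero, with the resolution property. Does $X$ have a finite flat cover by a scheme?
\end{question}

\end{document}
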